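# A short proof of Sedykh's relations for caustics in five-dimensional spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sedykh expressed the Euler characteristic of every odd-dimensional manifold of multisingularities of a generic Lagrangian map to a 5-manifold through those of the even-dimensional ones. His proof combines a computer calculation with his earlier papers on the topology of real caustics of types $A$, $D$ and $E_6$. We prove the same theorem by hand, starting from Arnold's normal forms. The relations are the values of one operator, which obeys the addition law of the hyperbolic tangent. The difficult strata of $E_6$ are never described: their Euler characteristics are forced by duality and by interpolation at no more than three points.

## 1. The theorem

Let $f:L\to V$ be a generic proper Lagrangian map of 5-manifolds without boundary. Its germs have the types
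$$A_1,\ A_2,\ A_3^\pm,\ A_4,\ A_5^\pm,\ A_6,\ D_4^\pm,\ D_5^\pm,\ D_6^\pm,\ E_6^\pm .$$
Let $R$ be the polynomial ring over $\mathbb Q$ in these symbols, graded by $\operatorname{codim}X_\mu=\mu-1$. A monomial is *even* or *odd* according to its codimension.

The *type* of a point of $V$ is the product of the types of its preimages, or $1$ if it has none. The points of type $\mathcal A$ form a submanifold $V(\mathcal A)$ of codimension $\operatorname{codim}\mathcal A$. The singular points of the caustic are the points whose type has codimension at least 2.

Throughout, $\delta,\varepsilon$ are signs, and
$$t=A_1,\qquad s=\tfrac12(1+t^2),\qquad X=X^++X^-\ \text{ for }X=A_3,A_5,D_4,D_5 .$$
For a monomial $\mathcal A$ not divisible by $t$, put
$$[\mathcal A]=\sum_{k\ge0}\chi\big(V(\mathcal A A_1^k)\big)\,t^k ,$$
where $\chi$ is the ordinary Euler characteristic.

**Theorem** (Sedykh [1, Theorem 1]). *Let $\mathcal A$ be an even monomial of codimension at most 4, not divisible by $t$. Let $\tau_{\mathcal A,X}\in\mathbb Q[t]$ be the coefficient of $\mathcal A$ in row $X$ of Table A. Then*
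$$[\mathcal A]=\sum_X\tau_{\mathcal A,X}\,[X]$$
*holds in each of the following cases:*

1. *for $\mathcal A\ne1$, if the set of singular points of the caustic is compact;*
2. *for $\mathcal A=1$, apart from the constant term, if $L$ is compact;*
3. *for $\mathcal A=1$, if $L$ and $V$ are compact.*

**Table A.** Here $X$ runs over the distinct odd monomials of codimension at most 5 not divisible by $t$.

| $X$ | $TX$ |
|---|---|
| $A_2$ | $s$ |
| $A_2^3$ | $3sA_2^2-2s^3$ |
| $A_3^\delta A_2$ | $tA_2^2+sA_3^\delta-s^2t$ |
| $A_4$ | $\frac12A_2^2+\frac12tA_3+\frac14(1-2t^2-t^4)$ |
| $D_4^+$ | $A_2^2+\frac12tA_3-st^2$ |
| $D_4^-$ | $\frac32tA_3-(1+s)t^2$ |
| $A_2^5$ | $5sA_2^4-20s^3A_2^2+16s^5$ |
| $A_3^\delta A_2^3$ | $tA_2^4+3sA_3^\delta A_2^2-9s^2tA_2^2-2s^3A_3^\delta+8s^4t$ |
| $A_3^\delta A_3^\varepsilon A_2$ | $sA_3^\delta A_3^\varepsilon+t(A_3^\delta+A_3^\varepsilon)(A_2^2-s^2)-4st^2A_2^2+4s^3t^2$ |
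| $A_4A_2^2$ | $2sA_4A_2+\frac12A_2^4+\frac12tA_3A_2^2-\frac12(1+6t^2+4t^4)A_2^2-s^2tA_3+s^2t^2(3+2t^2)$ |
| $D_4^+A_2^2$ | $2sD_4^+A_2+A_2^4+\frac12tA_3A_2^2-3s(1+2t^2)A_2^2-s^2tA_3+2s^3(1+3t^2)$ |
| $D_4^-A_2^2$ | $2sD_4^-A_2+\frac32tA_3A_2^2-\frac12(9t^2+7t^4)A_2^2-3s^2tA_3+2s^2t^2(3+2t^2)$ |
| $A_4A_3^\delta$ | $tA_4A_2+\frac12A_3^\delta(A_2^2+tA_3)-\frac14(3t+7t^3)A_2^2+\frac14(1-2t^2-t^4)A_3^\delta-\frac12st^2A_3+\frac12st^3(3+2t^2)$ |
| $D_4^+A_3^\delta$ | $tD_4^+A_2+A_3^\delta(A_2^2+\frac12tA_3)-\frac12(3t+5t^3)A_2^2-st^2A_3^\delta-\frac12st^2A_3+s^2t(1+3t^2)$ |
| $D_4^-A_3^\delta$ | $tD_4^-A_2+\frac32tA_3^\delta A_3-3t^3A_2^2-(1+s)t^2A_3^\delta-\frac32st^2A_3+st^3(3+2t^2)$ |
| $A_5^\delta A_2$ | $sA_5^\delta+tA_4A_2+A_3^\delta A_2^2-\frac72stA_2^2-s^2A_3^\delta-\frac12st^2A_3+\frac12st(1+4t^2+2t^4)$ |
| $D_5^\delta A_2$ | $sD_5^\delta+tA_4A_2+\frac12tD_4A_2+A_3A_2^2-8stA_2^2-\frac12s(1+4t^2)A_3+\frac12st(3+10t^2+5t^4)$ |
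| $A_6$ | $\frac12tA_5+A_4A_2+\frac12A_3^+A_3^--\frac12(1+3t^2)A_2^2-stA_3+\frac14(1+2t^2+5t^4+2t^6)$ |
| $D_6^+$ | $\frac12tD_5+D_4^+A_2+2A_4A_2+\frac12(A_3^+)^2+\frac12(A_3^-)^2-\frac12(5+8t^2)A_2^2-\frac12(2t+3t^3)A_3+\frac14(1+8t^2+15t^4+6t^6)$ |
| $D_6^-$ | $\frac12tD_5+tA_5+D_4^-A_2+\frac12(A_3^++A_3^-)^2-\frac92t^2A_2^2-\frac12(5t+4t^3)A_3+\frac14(9t^2+18t^4+7t^6)$ |
| $E_6^\delta$ | $tD_5^\delta+\frac12tA_5+D_4^+A_2+2A_4A_2+\frac12(A_3^\delta)^2-\frac12(5+9t^2)A_2^2-tA_3^\delta-\frac14(3t+7t^3)A_3+\frac14(1+9t^2+17t^4+7t^6)$ |

Table A is the transpose of Tables 1 and 2 of [1]. Multiplication by $t^j$ corresponds to the shift $A_1^k\mapsto A_1^{k-j}$ there. For example, collecting the coefficients of $D_5^\delta$ gives Sedykh's first formula,
$$[D_5^\delta]=t[E_6^\delta]+\tfrac12t\big([D_6^+]+[D_6^-]\big)+\tfrac12(1+t^2)[D_5^\delta A_2].$$

### The previous proof

The only earlier proof I know is that of [1]. Its input is the list of *adjacency indices*, the Euler characteristics of the strata near each singularity. Sedykh obtained these by determining the connected components of the strata and their homotopy types, for $A$ and $D$ in [2] and for $E_6$ in [3, 4, 5]. The resulting linear system is then handled by computer. Vassiliev [7] studies the components of complements of caustics further, relying on Sedykh's results for $A$, $D$ and $E_6$.

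### What is new

The proof below uses no result of [1]–[7] and no computer. It makes three simplifications.

* The linear system is solved by the operator $T=(K-1)(K+1)^{-1}$, where $K$ is a ring automorphism. A product rule for $T$ gives all rows of multisingularities.
* The indices of all $D_\mu^\pm$ come from one count of convex cells.
* For $E_6$, only the strata with a critical point of multiplicity at least 3 are described, and they reduce to plane pictures. The other ten indices, including those of the complement of the caustic, follow from duality and three elementary counts.

The papers [2]–[5] also determine homotopy types, which we neither need nor recover.

The linear system and the multiplicativity of the indices are due to Sedykh [1, 2]; we reprove both. Lemma 1 is the duality of Euler integration (see Viro [11] and Schapira [12], and Chen–Yan [13] for a combinatorial form).

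### Standard facts used

**Normal forms** [8]. To each generator $X=X_\mu$ corresponds a space $\Omega_X\cong\mathbb R^{\mu-1}$ of polynomials, its truncated versal deformation:
$$
\begin{aligned}
A_\mu^\delta&:\quad \delta y^{\mu+1}+\lambda_{\mu-1}y^{\mu-1}+\dots+\lambda_1y,\\
D_\mu^\delta&:\quad x^2y+px+\delta y^{\mu-1}+\lambda_{\mu-2}y^{\mu-2}+\dots+\lambda_1y,\\
E_6^\delta&:\quad x^3+\delta y^4+\lambda_1x+\lambda_2y+\lambda_3xy+\lambda_4y^2+\lambda_5xy^2 .
\end{aligned}
$$
The sign of $A_\mu^\delta$ is ignored if $\mu=1$ or $\mu$ is even. The type of a polynomial is the product of the types of its real critical points, up to stable equivalence. Weighted dilations of $\Omega_X$ preserve types. For a monomial $X=X_1\cdots X_j$, put $\Omega_X=\prod\Omega_{X_i}$, with types multiplied.

Arnold's classification and transversality say that, for generic proper $f$, the partition of $V$ by types near a point of type $X$ is diffeomorphic to that of $\Omega_X\times\mathbb R^{5-\operatorname{codim}X}$ near 0. By openness of versality, the spaces $\Omega_X$ have the same local product structure. These partitions are locally semialgebraic and smoothly trivial along the strata. Hence they are Whitney stratifications and can be triangulated [9].

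**Euler characteristic.** The Euler characteristic with compact supports, $\chi_c$, equals $(-1)^d$ on an open $d$-cell and $(-1)^d\chi$ on a $d$-manifold of finite type. On semialgebraic sets it is additive and invariant under semialgebraic bijections. It is multiplicative for a semialgebraic map whose fibres all have the same $\chi_c$ [10, Ch. 4].

## 2. The operator $T$

Let $\Omega_X(\mathcal A)$ be the stratum of type $\mathcal A$ in $\Omega_X$. Define linear maps $\sigma,K:R\to R$ on monomials by
$$\sigma X=(-1)^{\operatorname{codim}X}X,\qquad KX=\sum_{\mathcal A}\chi\big(\Omega_X(\mathcal A)\big)\,\mathcal A .$$
To compute $KX$, cut $\Omega_X$ into cells of constant type. A cell of type $\mathcal A$ that has codimension $j$ *in its stratum* contributes $(-1)^j\mathcal A$.

Taking products of cells shows that $K$ is a ring homomorphism, and $Kt=t$. The origin is the only zero-dimensional stratum of $\Omega_X$, so $K-1$ lowers codimension. Therefore
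$$T=(K-1)(K+1)^{-1}$$
is a well-defined $\mathbb Q[t]$-linear operator that lowers codimension. In particular $T1=0$.

Let $\Phi_{\rm ev}$ and $\Phi_{\rm odd}$ be the even and odd parts of $\sum_{\mathcal A}\chi(V(\mathcal A))\mathcal A$. We consider them modulo a subspace $N\subset R$. In the three cases of the theorem, $N$ is respectively the span of the monomials of codimension at most 1, the line $\mathbb Q\cdot1$, and $0$. In each case $N$ is preserved by $\sigma$, $K$ and $(K+1)^{-1}$, and the points of $V$ whose type is not in $N$ form a compact set.

**Lemma 1.** *We have $\sigma K\sigma=K^{-1}$, and $\Phi_{\rm ev}\equiv T\Phi_{\rm odd}\pmod N$.*

*Proof.* Let $M$ be $V$ or one of the $\Omega_X$, and let $n=\dim M$. Triangulate $M$ compatibly with the strata, and write $\langle\alpha\rangle$ for the type of an open simplex $\alpha$.

The open star of $\alpha$ shrinks into any neighbourhood of a point of $\alpha$ by a deformation that preserves types. So does a small weighted ball in the local model. Their strata of each type are therefore homotopy equivalent. Computing $\chi_c$ of the strata of the star gives
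$$\sum_{\beta\ge\alpha}(-1)^{\dim\beta}\langle\beta\rangle=(-1)^n\sigma K\langle\alpha\rangle. \tag{1}$$
Applying (1) twice,
$$(\sigma K)^2\langle\alpha\rangle=\sum_{\gamma\ge\beta\ge\alpha}(-1)^{\dim\beta+\dim\gamma}\langle\gamma\rangle=\langle\alpha\rangle ,$$
because the sum over $\beta$ vanishes unless $\gamma=\alpha$. Taking $\alpha$ to be the origin of $\Omega_X$ proves the first claim.

Now take $M=V$ and work modulo $N$, so that all sums are finite. Put
$$I=\sum_\alpha(-1)^{\dim\alpha}\langle\alpha\rangle=\Phi_{\rm odd}-\Phi_{\rm ev}.$$
Multiply (1) by $(-1)^{\dim\alpha}$ and sum over $\alpha$. A closed simplex has Euler characteristic 1, so $I=-\sigma KI$. Thus $KI=-\sigma I=\Phi_{\rm odd}+\Phi_{\rm ev}$, that is, $(K+1)\Phi_{\rm ev}=(K-1)\Phi_{\rm odd}$. ∎

**It remains to show that Table A lists the values of $T$.** We use two rules.

**Lemma 2.** *For all $X,Y\in R$,*
$$T(XY)=X\,TY+Y\,TX-T(TX\cdot TY). \tag{2}$$
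*For a monomial $X$, write $KX=X+U+W$, where $U$ has parity opposite to $X$ and $W$ has the same parity as $X$. Then*
$$2\,TX=U-TW,\qquad W=TU. \tag{3}$$

*Proof.* For $a,b\in R$, the equation $b=Ta$ is equivalent to $K(a-b)=a+b$. Multiplying $K(X-TX)=X+TX$ by $K(Y-TY)=Y+TY$ gives such an equation with $a=XY+TX\cdot TY$ and $b=X\,TY+Y\,TX$. This is (2).

By Lemma 1, $\sigma T\sigma=-T$, so $T$ reverses parity. The identity $T(K+1)X=(K-1)X$ reads $2TX+TU+TW=U+W$. Separating parities gives (3). ∎

## 3. The singularities $A$ and $D$

Consider real polynomials in one variable with a given degree and leading coefficient. Fix the sequence of multiplicities of the real roots and, if desired, the signs of these roots. As coordinates take the distinct real roots, together with the elementary symmetric functions of the numbers $\operatorname{Re}z+i\log\operatorname{Im}z$, where $z$ runs over the roots in the upper half-plane.

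In these coordinates our set is convex and relatively open, and the sum of all roots is a linear function. So the set is a cell. The subset on which the roots sum to zero is also a cell, if it is nonempty.

### Type $A$

For $F\in\Omega_{A_\mu^\delta}$, the derivative $F'$ is an arbitrary polynomial of degree $\mu$ with leading coefficient $\delta(\mu+1)$ and root sum zero. A root of multiplicity $m$ has type $A_m^\varepsilon$, where $\varepsilon$ is the sign of $F'$ just to its right. Listing the real roots from right to left gives
$$KA_\mu^\delta=k_\mu^\delta:=r_\mu^\delta+r_{\mu-2}^\delta+\cdots,\qquad r_0=k_0=1,\qquad r_\mu^\delta=\sum_{m=1}^\mu A_m^\delta\, r_{\mu-m}^{(-1)^m\delta}.$$
Explicitly, omitting irrelevant signs,
$$
\begin{aligned}
r_1&=t,\qquad r_2=t^2+A_2,\qquad r_3^\delta=t^3+2tA_2+A_3^\delta,\\
r_4&=t^4+3t^2A_2+A_2^2+tA_3+A_4,\\
r_5^\delta&=t^5+4t^3A_2+3tA_2^2+t^2(A_3+A_3^\delta)+2A_3^\delta A_2+2tA_4+A_5^\delta,\\
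r_6&=t^6+5t^4A_2+6t^2A_2^2+A_2^3+(2t^3+3tA_2)A_3+A_3^+A_3^-+(3t^2+2A_2)A_4+tA_5+A_6 .
\end{aligned}
$$

### Type $D$

**Lemma 3.** *Put $d_0^+=-1$, $d_0^-=-t^2$, $d_1^\varepsilon=A_3^{-\varepsilon}$, and $d_m^\varepsilon=D_{m+2}^\varepsilon$ for $m\ge2$. Then*
$$KD_\mu^\delta=2\sum_{i,j}r_i^\delta r_j^+\;+\sum_{i+m\le\mu-2}r_i^\delta\,d_m^{\varepsilon}\,k_{\mu-2-i-m}^{(-1)^m\varepsilon}. \tag{4}$$
*The first sum is over $0\le i,j<\mu$ with $(-1)^i=\delta$ and $\mu-i-j\in\{0,2,4,\dots\}$. In the second sum, $i,m\ge0$ and $\varepsilon=(-1)^i\delta$.*

*Proof.* Write $F=x^2y+px+C(y)$.

Suppose $p\ne0$. Then no critical point has $y=0$, and
$$F=y\Big(x+\frac p{2y}\Big)^2+C(y)-\frac{p^2}{4y}.$$
So the critical points and their types are read off, as for type $A$, from the roots of $P=y^2C'+p^2/4$. Every $P$ of degree $\mu$ with the prescribed leading coefficient, $P(0)>0$ and $P'(0)=0$ arises from exactly two $F$.

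Let $i$ and $j$ be the total multiplicities of the positive and of the negative roots of $P$. The condition $P(0)>0$ says that $(-1)^i=\delta$. The condition $P'(0)=0$ says that the reciprocals of the roots sum to zero. Applying the coordinates above to the reciprocals, we get one cell for each pattern of positive and negative roots, unless all $\mu$ roots are real and of one sign. These cells are open in their strata. They give the first sum.

Suppose $p=0$. The critical points with $y\neq0$ correspond to the nonzero roots of $C'$, again as for type $A$. Let $C'$ vanish to order $m$ at 0, and let its positive roots have total multiplicity $i$. Its lowest coefficient then has sign $\varepsilon=(-1)^i\delta$.

If $m\ge1$, the only critical point on $y=0$ is equivalent to $x^2y+\varepsilon y^{m+1}$, of type $d_m^\varepsilon$, and the cell is open in its stratum. If $m=0$, the line $y=0$ carries no critical point for $\varepsilon=+$ and two Morse points for $\varepsilon=-$, and the cell has codimension one in its stratum. This gives the second sum. ∎

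With $r_3=r_3^++r_3^-$ and $r_5=r_5^++r_5^-$, formula (4) reads
$$
\begin{aligned}
KD_4^+&=2k_2^2-(k_2+r_2+t^4)+tA_3+D_4^+,\\
KD_4^-&=2t(t+r_3)-2t^2k_2+tA_3+D_4^-,\\
KD_5^+&=2(k_2k_3^++tr_4)-(k_3^++t^3k_2+tr_2+t^2r_3^+)+(k_2+r_2)A_3^-+t^2A_3^++tD_4+D_5^+,\\
KD_6^+&=2k_2(k_2+2r_4)-(k_2^2+2r_4)-t^3(t+r_3)+B^+,\\
KD_6^-&=2(t^2+tr_3+tr_5+r_3^+r_3^-)-t^2(k_2^2+2r_4)-t(t+r_3)+B^-,
\end{aligned}
$$
where $B^\delta$ collects the terms with $m\ge1$:
$$B^\delta=(t+2t^3+3tA_2)A_3+(A_3^+)^2+(A_3^-)^2+(k_2+r_2)D_4^\delta+t^2D_4^{-\delta}+tD_5+D_6^\delta .$$
Replacing $F$ by $-F$ reverses the superscripts of $A_3,A_5,D_5,E_6$ and fixes the other types. So $D_5^-$ and $E_6^-$ need no separate treatment. Expanding and sorting by parity gives the following table.

**Table B.** $KX=X+U+W$.

| $X$ | $U$ | $W$ |
|---|---|---|
| $A_2$ | $2s$ | $0$ |
| $A_3^\delta$ | $2tA_2$ | $2st$ |
| $A_4$ | $A_2^2+tA_3+1+t^2+t^4$ | $(1+3t^2)A_2$ |
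| $D_4^+$ | $2A_2^2+tA_3+4s^2$ | $(2+4t^2)A_2$ |
| $D_4^-$ | $3tA_3+2t^4$ | $6t^2A_2$ |
| $A_5^\delta$ | $2tA_4+2A_3^\delta A_2+(2t+4t^3)A_2$ | $3tA_2^2+2sA_3^\delta+t^2A_3+t+t^3+t^5$ |
| $D_5^\delta$ | $tD_4+2tA_4+2A_3A_2+(3t+9t^3)A_2$ | $6tA_2^2+(1+4t^2)A_3+t+t^3+2t^5$ |
| $A_6$ | $tA_5+2A_4A_2+A_3^+A_3^-+(1+6t^2)A_2^2+(t+2t^3)A_3+1+t^2+t^4+t^6$ | $(1+3t^2)A_4+3tA_3A_2+A_2^3+(1+3t^2+5t^4)A_2$ |
| $D_6^+$ | $tD_5+2D_4^+A_2+4A_4A_2+(A_3^+)^2+(A_3^-)^2+(3+16t^2)A_2^2+(3t+5t^3)A_3+1+2t^2+2t^4+2t^6$ | $(1+2t^2)D_4^++t^2D_4^-+(2+4t^2)A_4+7tA_3A_2+4A_2^3+(2+8t^2+12t^4)A_2$ |
| $D_6^-$ | $tD_5+2tA_5+2D_4^-A_2+(A_3^++A_3^-)^2+17t^2A_2^2+(2t+8t^3)A_3+3t^6$ | $t^2D_4^++(1+2t^2)D_4^-+6t^2A_4+11tA_3A_2+(2t^2+16t^4)A_2$ |

## 4. All rows of Table A except $E_6$

**Codimension at most 3.** Rule (3) gives $TA_2=s$ and $TA_3^\delta=tA_2$, and then the rows $A_4$ and $D_4^\pm$. Rule (2) with $Y=A_2$ becomes
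$$T(XA_2)=sX+A_2\,TX-s\,T^2X. \tag{5}$$
This gives $T(A_2^2)=2sA_2$ and the rows $A_2^3$ and $A_3^\delta A_2$.

**Products of codimension $3+2$.** The rows of codimension 3 show that $T^2X=w_XA_2$, where
$$w_X=6s^2,\quad 3st,\quad s+t^2,\quad 2s+t^2,\quad 3t^2\qquad\text{for}\quad X=A_2^3,\quad A_3^\delta A_2,\quad A_4,\quad D_4^+,\quad D_4^- .$$
By (5), $T(A_2\,TX)=s\,TX+w_X(A_2^2-s^2)$. If $Y$ is $A_3^\delta$ or $A_2^2$, then $TY=\eta A_2$, with $\eta=t$ or $\eta=2s$ respectively. So (2) gives
$$T(XY)=\eta A_2X+(Y-s\eta)\,TX-\eta w_X(A_2^2-s^2).$$
The nine rows from $A_2^5$ to $D_4^-A_3^\delta$ are instances of this one formula.

**Products of codimension $4+1$.** By (3),
$$TA_5^\delta=tA_4+A_3^\delta A_2-2stA_2,\qquad TD_5^\delta=\tfrac12tD_4+tA_4+A_3A_2-5stA_2 . \tag{6}$$
Hence
$$
\begin{aligned}
T^2A_5^\delta&=\tfrac32tA_2^2+sA_3^\delta+\tfrac12t^2A_3-\tfrac12t(1+4t^2+2t^4),\\
T^2D_5^\delta&=3tA_2^2+\tfrac12(1+4t^2)A_3-\tfrac12t(3+10t^2+5t^4),
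\end{aligned}
$$
and (5) gives the rows $A_5^\delta A_2$ and $D_5^\delta A_2$.

**The rows $A_6$ and $D_6^\pm$.** These equal $\frac12(U-TW)$. The first six rows of Table A give
$$
TW=\begin{cases}
(2+9t^2)A_2^2+(2t+3t^3)A_3+\frac12(1-3t^4)&\text{for }A_6,\\
(8+24t^2)A_2^2+(5t+8t^3)A_3+\frac12(1-4t^2-11t^4-2t^6)&\text{for }D_6^+,\\
26t^2A_2^2+(7t+12t^3)A_3-\frac12(9t^2+18t^4+t^6)&\text{for }D_6^- .
\end{cases}
$$

## 5. The singularity $E_6$

Enlarge $\Omega_{E_6^+}$ to the 8-dimensional affine space $\Omega$ of polynomials, taken modulo constants,
$$F=x^3+\ell(y)x^2+q(y)x+C(y),\qquad \deg\ell\le1,\quad\deg q\le2,\quad C\text{ monic of degree }4 .$$
The substitutions $(x,y)\mapsto(x+\alpha y+\beta,\ y+\gamma)$ act on $\Omega$ and preserve types. Exactly one of them removes the terms $x^2y$, $x^2$, $y^3$ from a given $F$. Thus $\Omega\cong\Omega_{E_6^+}\times\mathbb R^3$, and $\Omega_{E_6^+}$ is the orbit space.

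By the weighted Bézout theorem, every $F\in\Omega$ has six complex critical points, counted with multiplicity. The real ones therefore have total multiplicity 0, 2, 4 or 6.

### Step 1. Strata with a point of corank two

There is at most one such point. Moving it to the origin and removing $x^2y$ gives a unique representative
$$x^3+axy^2+by^3+y^4 .$$
The other critical points are $(zy,y)$, where $3z^2+a=0$ and $4y=-2az-3b\ne0$. A root $z$ fails to give such a point exactly when it is a multiple root of $z^3+az+b$.

The line $a=0$ and the cusp $4a^3+27b^2=0$ cut the $(a,b)$-plane into the following cells:

* the half-plane $a>0$, of type $D_4^+$;
* the inside of the cusp, of type $t^2D_4^-$;
* two other regions, of type $t^2D_4^+$;
* two half-lines, of type $D_4^+A_2$;
* two branches of the cusp, of type $tD_5^+$ (the sign is $+$ because $y^4>0$ on the double line of the cubic form);
* the origin, of type $E_6^+$.

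Their contribution to $KE_6^+$ is
$$E_6^++2tD_5^++(1+2t^2+2A_2)D_4^++t^2D_4^- . \tag{7}$$

### Step 2. Strata with a point $A_\mu$, $\mu\ge3$

Mark such a point. It is unique unless there are two points of multiplicity 3. Move it to the origin. The cubic part of $F$ vanishes on the kernel of the Hessian, so this kernel is not the $x$-axis. A unique shear makes it the $y$-axis, and we obtain
$$F=x^3+lx^2y+mxy^2+y^4+\tfrac v8x^2,\qquad v\ne0 .$$
Completing the square, the coefficient of $y^4$ becomes $1-2m^2/v$. So the origin has type $A_3^-$ if $0<v<2m^2$, and type $A_3^+$ if $v<0$ or $v>2m^2$.

For $y\ne0$, put $x=zy$. The equation $F_y=0$ becomes $4y=-z(lz+2m)$, and then $F_x=0$ becomes
$$g(z):=(lz+2m)(3z^2+2lz+m)=v .$$
Since $v\ne0$, the critical points with $y\neq0$ correspond, with multiplicities, to the nonzero roots of $g-v$. Note that $g(0)=2m^2$. The line $y=0$ contains a critical point other than the origin only if $l=0$.

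**The case $l\ne0$.** By dilations and $y\mapsto-y$, this part consists of two copies of $\mathbb R_{>0}\times\{l=1\}$. Let $l=1$. The discriminant $4(36m^2-21m+4)$ of $g'$ is always positive, so $g$ has two critical values $v_-(m)<v_+(m)$. The real roots of $g-v$ have the pattern $t$, $tA_2$ or $t^3$ according as $v$ lies outside, at an end of, or inside $[v_-,v_+]$.

We locate the graphs of $v_\pm$ relative to the axis $v=0$ and the parabola $v=2m^2$. Put $m_{1,2}=(3\mp\sqrt5)/6$, so that $0<m_1<\frac14<\frac13<m_2$.

* The cubic $g=(z+2m)(3z^2+2z+m)$ has a double root exactly for $m=0,\frac14,\frac13$. It has nonreal roots exactly for $m>\frac13$.
* The cubic $g-2m^2=z\big(3z^2+(2+6m)z+5m\big)$ has a double root exactly for $m=0,m_1,m_2$. It has nonreal roots exactly for $m_1<m<m_2$.

The double root lies to the left of the simple one, and so is the local maximum, for $m=\frac14,m_1,m_2$. It is the local minimum for $m=0,\frac13$. By continuity:

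* The graph of $v_+$ lies above the axis, except that it touches it at $m=\frac14$. It lies below the parabola exactly for $m_1<m<m_2$.
* The graph of $v_-$ passes through the origin. Elsewhere it lies below the parabola, below the axis for $m<\frac13$, and above the axis for $m>\frac13$.

The four curves therefore cut out the following numbers of cells, each bounded by graphs over an interval of the $m$-axis.

| zone | type of the origin | regions $t$ | arcs $tA_2$ | regions $t^3$ |
|---|---|---|---|---|
| $v<0$ | $A_3^+$ | 1 | 2 | 2, over $m<0$ and $0<m<\frac13$ |
| $v>2m^2$ | $A_3^+$ | 1 | 2 | 2, over $m<m_1$ and $m>m_2$ |
| $0<v<2m^2$ | $A_3^-$ | 2 | 3 | 3, over $m<0$, $0<m<\frac14$ and $m>\frac14$ |

On the parabola, with $m\ne0$, the root $z=0$ is simple. Only two other complex critical points remain, so the origin has type $A_4$. The points $m=0,m_1,m_2$ cut the parabola into one arc of type $A_4$ and three arcs of type $t^2A_4$. The points $m_1,m_2$ have type $A_4A_2$.

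After multiplication by $\mathbb R_{>0}$, all these cells are open in their strata. The case $l\neq0$ thus contributes
$$(4t+8tA_2+8t^3)A_3^++(4t+6tA_2+6t^3)A_3^-+(2+4A_2+6t^2)A_4 . \tag{8}$$

**The case $l=0$.** There is an additional critical point $(-v/12,0)$, which is Morse if $m\ne0$. Also $g-v=6mz^2+2m^2-v$.

In each of the three zones, one sign of $m$ gives a 2-cell with one Morse point, and the other sign gives a 2-cell with three. These cells have codimension one in their strata.

On the two halves of the parabola, $F=(y^2+mx/2)^2+x^3$. They have types $tA_5^+$ and $tA_5^-$.

If $m=0$, then $F$ has type $(A_3^+)^2$. The values $\pm v$ give the same orbit with its two markings, so this stratum is a single ray.

The case $l=0$ thus contributes
$$-(t+t^3)(2A_3^++A_3^-)+tA_5+(A_3^+)^2 . \tag{9}$$

### Step 3. Duality

All remaining strata involve only $A_1$ and $A_2$. They contribute $h_0+h_1A_2+h_2A_2^2+h_3A_2^3$, where each $h_i$ is an even polynomial in $t$ of degree at most $6-2i$. Adding (7), (8) and (9), we have $KE_6^+=E_6^++U+W$ with
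$$
\begin{aligned}
U&=2tD_5^++tA_5+2D_4^+A_2+4A_4A_2+(A_3^+)^2+(2t+6t^3)A_3^++(3t+5t^3)A_3^-+h_2A_2^2+h_0,\\
W&=(1+2t^2)D_4^++t^2D_4^-+(2+6t^2)A_4+(8A_3^++6A_3^-)tA_2+h_3A_2^3+h_1A_2 .
\end{aligned}
$$
Compare the coefficients of $A_2^3$ and $A_2$ in $W=TU$. By (2), (5) and (6), the relevant coefficients are:

| $Y$ | $D_5^+$ | $A_5^\delta$ | $D_4^+A_2$ | $A_4A_2$ | $(A_3^+)^2$ | $A_3^\delta$ | $A_2^2$ |
|---|---|---|---|---|---|---|---|
| $A_2^3$ in $TY$ | 0 | 0 | 1 | $\frac12$ | 0 | 0 | 0 |
| $A_2$ in $TY$ | $-5st$ | $-2st$ | $-s(1+3t^2)$ | $-\frac12t^2(3+2t^2)$ | $-2st^2$ | $t$ | $2s$ |

Hence
$$h_3=4,\qquad h_1=2sh_2-1-13t^2-4t^4 . \tag{10}$$

### Step 4. Three counts

Since $\dim\Omega$ is even, $\chi_c(\Omega(\mathcal A))$ is the coefficient of $\mathcal A$ in $\sigma KE_6^+=U-W-E_6^+$. Replacing every generator by $t$ in this expression gives
$$\pi(t)=\sum_n\chi_c\{F\in\Omega:\ F\text{ has exactly }n\text{ distinct real critical points}\}\,t^n .$$
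By (10),
$$\pi(t)=h_0-t(1-t+t^2)h_2-3t+16t^2-14t^3+11t^4+4t^5 . \tag{11}$$

**(a) Sets of at most three critical points.** The coefficient of $(t-1)^j$ in $\pi$ is $\chi_c$ of the space of pairs $(F,Z)$, where $Z$ is a $j$-element set of real critical points of $F$. For $j\le3$ we compute it by fixing $Z$. The equations
$$F_x=3x^2+2\ell(y)x+q(y)=0,\qquad F_y=\ell'x^2+q'(y)x+C'(y)=0$$
are affine in $F$. There are three cases.

* If the points of $Z$ have distinct ordinates, choose $\ell$ freely, and then find $q$ and $C'$ by Lagrange interpolation.
* If two points have the same ordinate $y_0$, choose $\ell'$ freely. Their four equations determine $\ell(y_0)$, $q(y_0)$, $q'(y_0)$ and $C'(y_0)$. A third point, with another ordinate, prescribes one more value of $q$ and one of $C'$.
* Three critical points cannot have the same ordinate, since $F_x$ is quadratic in $x$.

In the first two cases the solutions form an affine space of dimension $8-2j$, which has $\chi_c=1$. So we need only $\chi_c$ of the space of admissible $Z$. Order the points by ordinate and then by abscissa. Pairs form a 4-cell and a 3-cell, and admissible triples form a 6-cell and two 5-cells. For $j=0,1,2,3$ we get $1,1,0,-1$. Thus
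$$\pi(t)\equiv1+(t-1)-(t-1)^3\pmod{(t-1)^4}. \tag{12}$$

**(b) Pairs of degenerate critical points.** Fix a pair $Z$. We claim that the set of $F$ for which both points of $Z$ are degenerate critical points has $\chi_c=1$.

If the ordinates differ, a substitution makes $Z=\{(0,0),(0,e)\}$ with $e\ne0$. Both points are critical when $q$ and $C'$ vanish at $0$ and $e$. The two Hessians are then
$$\begin{pmatrix}a_0&-b\\-b&c\end{pmatrix},\qquad\begin{pmatrix}a_1&b\\b&4e^2-c\end{pmatrix},$$
where $a_0=2\ell(0)$, $a_1=2\ell(e)$, $b=q'(e)$ and $c=C''(0)$ are free coordinates. For each $c$, the equations $a_0c=b^2=a_1(4e^2-c)$ define a copy of $\mathbb R$. It is parametrized by $a_0$ if $c=0$, by $a_1$ if $c=4e^2$, and by $b$ otherwise. So $\chi_c=(-1)^2=1$.

If both ordinates equal $y_0$, the free coordinates are $\ell'$, $q''$, $C''(y_0)$ and $C'''(y_0)$. At both points, $F_{xx}$ is a fixed nonzero number and $F_{xy}$ depends only on $\ell'$. Degeneracy prescribes $F_{yy}=q''x+C''(y_0)$ at two distinct values of $x$. This determines $q''$ and $C''(y_0)$, leaving a plane. The claim follows.

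The space of pairs $Z$ has $\chi_c=0$, so the space of all such $(F,Z)$ has $\chi_c=0$. Now count it by fixing $F$ instead. The types $A_2^2$, $A_2^3$, $A_3^\pm A_2$, $(A_3^+)^2$, $A_4A_2$, $D_4^+A_2$, with any powers of $t$, give
$$h_2(1)-3\cdot4-14+1+4+2=0,\qquad\text{so}\quad h_2(1)=19. \tag{13}$$

**(c) No critical points** (compare [6]). Work in $\Omega_{E_6^+}$, where $\ell=0$, and fix all coefficients except $\lambda_1=q(0)$. The curve $\Gamma=\{q'(y)x+C'(y)=0\}$ is nonempty and does not depend on $\lambda_1$. Each of its points lies on a horizontal line in $\Gamma$, or on a graph $x=-C'/q'$ over an unbounded interval. So every component of $\Gamma$ is unbounded.

On $\Gamma$ we have $y^2=O(1+|x|)$. Therefore $F_x-\lambda_1=3x^2+q(y)-q(0)$ tends to $+\infty$ at infinity on $\Gamma$, and it maps $\Gamma$ onto a closed half-line. Hence the $\lambda_1$ for which $F$ has no real critical point form an open half-line. Letting the other four coefficients vary, the 5-manifold $\Omega_{E_6^+}(1)$ has $\chi_c=-1$. Thus
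$$h_0(0)=1. \tag{14}$$

### Step 5. Conclusion

The polynomials
$$h_0=1+2t^2+t^4+2t^6,\qquad h_2=3+16t^2$$
satisfy (13) and (14). They also satisfy (12), since (11) becomes
$$1-6t+21t^2-33t^3+28t^4-12t^5+2t^6=1+(t-1)-(t-1)^3-2(t-1)^4+2(t-1)^6 .$$

They are the only solution. Indeed, let $(u_0,u_2)$ be the difference of two solutions. Since
$$s^2-t(1-t+t^2)=\tfrac14(t-1)^4,$$
equations (11) and (12) show that $(t-1)^4$ divides $u_0-s^2u_2$. This polynomial is even, so $(t+1)^4$ divides it too. Its degree is at most 6, so $u_0=s^2u_2$. Now (14) gives $u_2(0)=0$ and (13) gives $u_2(1)=0$. As $u_2$ is even of degree at most 2, we get $u_2=u_0=0$.

By (10), $h_1=2+6t^2+12t^4$. The first six rows of Table A now give
$$TW=(8+25t^2)A_2^2+\tfrac12(11t+19t^3)A_3^++\tfrac12(9t+17t^3)A_3^-+\tfrac12(1-5t^2-15t^4-3t^6).$$
Then $TE_6^+=\frac12(U-TW)$ is the last row of Table A for $\delta=+$. The case $\delta=-$ follows by $F\mapsto-F$. Together with Lemma 1 and Section 4, this proves the theorem. ∎

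## 6. The parity corollaries

Assume that the set of singular points of the caustic is compact. Put $t=s=1$, and write $\#X$ for $[X]$ at $t=1$, summed over any omitted signs.

The integrality of $[D_5^\delta]$, $[D_4^\delta A_2]$ and $[A_2^4]$ shows that $\#D_6$, $\#D_5A_2$ and $\#A_4A_2^2$ are even. The integrality of $[A_3^\delta A_2^2]$ gives $\#A_4A_3^\delta\equiv\#D_4A_2^2\pmod2$ for both signs, so $\#A_4A_3$ is even. The integrality of $[(A_3^\delta)^2]$ then shows that $\#D_4A_3+\#E_6$ is even. This recovers the first four parity statements in the abstract of [1].

The arXiv version of [1] also states, as a corollary, that $\#D_4A_2^2+\frac12\#A_4A_3$ is even. We make no claim about that statement. It is not part of the theorem, and it does not follow from the relations and integrality alone: for
$$\Phi_{\rm odd}=2A_4A_3^++(A_3^++t^2A_3^-)A_2+tA_2^3+(t+t^3+t^5)A_2 ,$$
Table A shows that $T\Phi_{\rm odd}$ has integer coefficients, while the number in question equals 1.
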